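\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\Z}{\mathcal Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Vect}{Vec}
\DeclareMathOperator{\sVect}{sVec}
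\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\crk}{crk}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{A Gasch\"utz theorem for fusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\C$ be a fusion category with commutative Grothendieck ring. We prove that $\C$ has a faithful simple object if and only if, whenever $\C$ is an equivariantization $\B^H$, the universal grading group of $\B$ is generated by one $H$-orbit. More generally, we determine the least number of simple objects that generate $\C$. It follows that an arbitrary modular category has a faithful simple object if and only if its group of invertible objects is cyclic. We also prove, with no commutativity hypothesis, that simple objects generate a nilpotent fusion category if and only if their degrees generate the universal grading group. These results extend theorems of Gasch\"utz, Natale and Gelaki.
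\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic zero. ``Subcategory'' means fusion subcategory unless stated otherwise. A simple object of a fusion category $\C$ is \emph{faithful} if it generates $\C$. Let $d(\C)$ be the least $t\ge1$ such that $\C$ is generated by $t$ simple objects.

Let $\C=\bigoplus_{g\in U(\C)}\C_g$ be the universal grading \cite{GN}. Its neutral component $\C_\ad$ is generated by the objects $X\otimes X^*$ with $X$ simple. Put $\C^{(0)}=\C$ and $\C^{(n+1)}=(\C^{(n)})_\ad$. The category $\C$ is \emph{nilpotent} if $\C^{(n)}=\Vect$ for some $n$.

\subsection*{Previous results}
For representation categories of finite groups, Gasch\"utz \cite{Ga} determined when $d(\C)=1$, and \v Zmud$'$ \cite{Zh} determined $d(\C)$.

Natale proved that $U(\C)$ is cyclic whenever $\C$ has a faithful simple object. She proved the converse when $\C$ is \emph{both braided and nilpotent} \cite[Theorems 4.1 and 4.7]{Na}. In particular, a nilpotent modular category has a faithful simple object if and only if its group of invertible objects is cyclic \cite[Corollary 4.9]{Na}. The converse is false in general, even for symmetric categories.

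The strongest extensions known to us are in a recent paper of Gelaki \cite{Ge}. He proves the converse in two cases:
\begin{itemize}
\item $\C$ is nilpotent and $[Y][Y^*]$ is central in the Grothendieck ring for every simple $Y$ \cite[Theorem 3.3]{Ge};
\item $\C$ is the Drinfeld center of a group-theoretical fusion category \cite[Theorem 6.22]{Ge}.
\end{itemize}
He also gives generation tests for group-theoretical categories. For arbitrary $\C$ he expresses the number of generating tuples as a M\"obius sum over the lattice of subcategories \cite[Theorem 3.1]{Ge}. Such sums go back to P.~Hall, and were used by Palcoux \cite{Pa} for subfactor planar algebras.

\subsection*{New results}
Our main theorem replaces Natale's necessary condition by an equivariant one, which is also sufficient. It assumes neither nilpotency nor a braiding.

If a finite group $H$ acts on a finite group $U$, let $d_H(U)$ be the least $t\ge1$ such that $U$ is generated by $t$ orbits of $H$. We write $d(U)$ when $H=1$. An action of $H$ on a fusion category $\B$ by tensor autoequivalences induces an action on $U(\B)$. We write $\B^H$ for the equivariantization.

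\begin{mainthm}\label{thmA}
Let $\C$ be a fusion category with commutative Grothendieck ring. Then
\begin{equation}\label{main}
d(\C)=\max\{\,d_H(U(\B)) : \C\simeq\B^H\,\},
\end{equation}
where $\B$ runs over fusion categories with an action of a finite group $H$.

More precisely, suppose $d(\C)>t\ge 1$. Then there are a tensor equivalence $\C\simeq\B^H$, a prime $p$ and a faithful simple $\FF_pH$-module $W$ such that $\B$ has a faithful $H$-equivariant grading by $W^{te+1}$, where $e=\dim_{\End_H(W)}W$.

If $\C$ is braided, $\B$ can be taken to be the de-equivariantization of $\C$ by a Tannakian subcategory $\Rep H$ of its M\"uger center.
\end{mainthm}

For $\C=\Rep\Gamma$, the de-equivariantizations in the last assertion are the categories $\Rep N$ with $N$ normal in $\Gamma$, and $U(\Rep N)$ is the character group of $Z(N)$. So $d(\Rep\Gamma)$ is the maximum of $d_\Gamma(\widehat N)$ over the abelian normal subgroups $N$. This is a form of the theorems of Gasch\"utz and \v Zmud$'$. At the other extreme, only $H=1$ can occur in Theorem \ref{thmA}, and we obtain the following.

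\begin{maincor}\label{corB}
We have $d(\C)=d(U(\C))$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\C$ is braided and its M\"uger center is $\Vect$ or $\sVect$;
\item[(ii)] $\C$ has commutative Grothendieck ring and has no subcategory equivalent to $\Rep H$ with $H\neq1$.
\end{enumerate}
In particular, a modular category has a faithful simple object if and only if its group of invertible objects is cyclic.
\end{maincor}

The last sentence uses that, for modular $\C$, the group of invertible objects is isomorphic to $U(\C)$ \cite[\S6]{GN}. Corollary \ref{corB} removes nilpotency from \cite[Corollary 4.9]{Na}, and extends \cite[Theorem 6.22]{Ge} to all non-degenerate and slightly degenerate braided fusion categories. In the non-degenerate case we also compute the weighted number of generating tuples (Proposition \ref{count}).

Our second theorem settles the nilpotent case. It removes the commutativity, braiding and centrality hypotheses from \cite[Theorems 2.1 and 4.7]{Na} and \cite[Theorem 3.3]{Ge}.

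\begin{mainthm}\label{thmC}
Let $\C$ be any fusion category. If a subcategory $\D$ contains $\C^{(n)}$ for some $n$, and $\D\cap\C_g\ne0$ for all $g\in U(\C)$, then $\D=\C$.

In particular, simple objects of a nilpotent fusion category $\C$ generate $\C$ if and only if their degrees generate $U(\C)$. Hence $d(\C)=d(U(\C))$ for every nilpotent $\C$.
\end{mainthm}

The proof of Theorem \ref{thmC}, in Section \ref{s-nil}, uses only fusion rules and is valid in any characteristic.

The proof of Theorem \ref{thmA} has three parts. If $d(\C)>t$, there is a large projective geometry at the top of the lattice of subcategories (Section \ref{s-lat}). The corresponding \'etale algebras generate a Tannakian subcategory of the Drinfeld center, which produces a permutation group (Section \ref{s-cat}). Commutativity of the fusion rules forces this group to be affine, by the result of Section \ref{s-perm}. Finally, Section \ref{s-ex} shows that \eqref{main} can fail without commutativity.

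We use standard facts about fusion categories from \cite{EGNO} without further comment.

\section{Proof of Theorem \ref{thmC}}\label{s-nil}

The argument is modelled on a fact from Wielandt's theory of subnormal subgroups: a subnormal subgroup of a finite group that lies in a maximal subgroup lies in its core.

If $\mathcal X,\mathcal Y$ are classes of objects of $\C$ closed under direct sums and summands, let $\mathcal X\mathcal Y$ consist of the summands of the objects $X\otimes Y$ with $X\in\mathcal X$ and $Y\in\mathcal Y$. This product is associative. Suppose $\M$ is a subcategory such that $\M_g:=\M\cap\C_g$ is nonzero for every $g\in U(\C)$. Then
\begin{equation}\label{strong}
\M_g\M_h=\M_{gh},\qquad \M_g\,\C_\ad=\C_g ,
\end{equation}
because for $0\ne X\in\M_g$ every object $Y$ is a summand of $X\otimes(X^*\otimes Y)$.

\begin{lemma}\label{frattini}
Let $n\ge1$. In any fusion category $\C$, a maximal proper subcategory $\M$ that contains $\C^{(n)}$ contains $\C_\ad$.
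\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Let $n\ge2$, put $\N=\C_\ad$ and $U=U(\C)$, and suppose $\N\not\subseteq\M$. The set $U_0=\{g:\M_g\neq0\}$ is a subgroup of $U$, and $\bigoplus_{g\in U_0}\C_g$ strictly contains $\M$. So $U_0=U$ and \eqref{strong} holds. The neutral component $\M_1$ is a proper subcategory of $\N$.

For a subcategory $\A$ with $\M_1\subseteq\A\subseteq\N$, put
\[
g\cdot\A=\M_g\,\A\,\M_{g^{-1}}\qquad(g\in U).
\]
By \eqref{strong} we have $\M_1\subseteq g\cdot\A\subseteq\N$ and $(g\cdot\A)(g\cdot\A)=g\cdot\A$. Also $g\cdot\A$ is closed under duals, so it is a subcategory. Again by \eqref{strong}, this defines an action of $U$ on the interval $[\M_1,\N]$ by order-preserving bijections.

Let $\Phi$ be the intersection of the maximal proper subcategories of $\N$ that contain $\M_1$. Then $\Phi\ne\N$, and $\Phi$ is fixed by $U$. Since $\M_1\supseteq\C^{(n)}=\N^{(n-1)}$, the induction hypothesis applied to $\N$ gives $\N_\ad\subseteq\Phi$.

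Multiplying $g\cdot\Phi=\Phi$ on the right by $\M_g$ gives $\M_g\Phi=\Phi\M_g$. Hence $\M\Phi=\Phi\M$ is a subcategory containing $\M$. Its neutral component is $\Phi\neq\N$, so it is proper and therefore equals $\M$. Thus $\N_\ad\subseteq\Phi\subseteq\M$.

By \eqref{strong}, every simple $X\in\C$ is a summand of $Y\otimes Z$ for some $Y\in\M$ and some simple $Z\in\N$. Then $X\otimes X^*$ is a summand of $Y\otimes(Z\otimes Z^*)\otimes Y^*$, which lies in $\M$. So $\N\subseteq\M$, a contradiction.
\end{proof}

Let $\D$ be as in Theorem \ref{thmC}. We may take $n\geq 1$. If $\D\neq\C$, choose a maximal proper subcategory $\M\supseteq\D$. Lemma \ref{frattini} gives $\C_\ad\subseteq\M$, and then \eqref{strong} gives $\C_g\subseteq\M$ for all $g$, which is absurd. The assertions on nilpotent categories follow, since the degrees occurring in the subcategory generated by simple objects $X_i$ form the subgroup generated by the degrees of the $X_i$. \qed

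\section{The lattice of subcategories}\label{s-lat}

\subsection*{Projective geometries}
A \emph{projective geometry of rank $n$ and order $q\ge 2$} is the lattice of subspaces of a finite projective space of dimension $n-1$ with $q+1$ points on each line. Desargues' axiom is not assumed. For $n=2$ this is the lattice of height two with $q+1$ atoms. For $n=1$ it is the two-element chain, and $q$ plays no role. We write $\hat0,\hat1$ for the bottom and top, $\crk$ for corank, and $\mu$ for the M\"obius function. Put
\[
\pi_m(z)=\prod_{i=0}^{m-1}(1-q^iz).
\]
We use the following classical facts; see \cite[Chapter IV]{Bi} and \cite{St}.
\begin{enumerate}
\item[(G1)] A finite modular lattice in which $\hat0$ is a meet of coatoms is a direct product of projective geometries.
\item[(G2)] A projective geometry is complemented. Its dual and its nontrivial intervals are projective geometries of the same order. In rank $n$, exactly $q^{n-1}$ atoms are not below a given coatom.
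\item[(G3)] If $\crk\alpha=m$, then $\sum_{\beta\ge\alpha}\mu(\beta,\hat1)z^{\crk\beta}=\pi_m(z)$.
\end{enumerate}
By (G3) and M\"obius inversion, if $\xi$ is a random element of a projective geometry with $\Pr(\xi\le\beta)=z^{\crk\beta}$ for all $\beta$, then
\begin{equation}\label{sieve}
\Pr(\xi\vee\alpha=\hat1)=\pi_{\crk\alpha}(z)\qquad\text{for all }\alpha.
\end{equation}

\subsection*{A product formula}
In the rest of this section $\C$ has commutative Grothendieck ring. The \emph{index} of a subcategory $\D$ is the real number $|\C:\D|=\FPdim\C/\FPdim\D$. The next lemma is well known.

\begin{lemma}\label{index}
For subcategories $\A,\D$ we have $|\C:\A\cap\D|\,|\C:\A\vee\D|=|\C:\A|\,|\C:\D|$. The lattice of subcategories is modular.
\end{lemma}

\begin{proof}
In the real Grothendieck algebra put $\rho_\D=\FPdim(\D)^{-1}\sum_{X\in\Irr\D}\FPdim(X)X$. Then $\FPdim\rho_\D=1$, and $X\rho_\D=\FPdim(X)\rho_\D$ for $X\in\D$. Let $Z$ be the product of the sum of the simples of $\A$ and the sum of the simples of $\D$. By commutativity, $Z$ contains every simple of $\A\vee\D$, and $\rho_\A\rho_\D$ is an eigenvector of multiplication by $Z$. This multiplication has a strictly positive matrix on the Grothendieck ring of $\A\vee\D$. So $\rho_\A\rho_\D=\rho_{\A\vee\D}$ by the Perron--Frobenius theorem. Comparing coefficients of $\one$ gives the formula. Thus $\log\FPdim$ is a strictly increasing valuation, and a lattice with such a valuation is modular.
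\end{proof}

Let $\Phi(\C)$ be the intersection of the maximal proper subcategories. By (G1),
\[
[\Phi(\C),\C]\cong\Lambda_1\times\dots\times\Lambda_s ,
\]
where $\Lambda_j$ is a projective geometry of rank $n_j$ and order $q_j$. We identify $\Lambda_j$ with the upper interval consisting of the elements whose other coordinates are $\hat1$.

If $\M_1,\M_2$ are distinct coatoms of $\Lambda_j$, there is a third coatom $\M_3$ above $\M_1\cap\M_2$. Lemma \ref{index} gives
\[
|\C:\M_1|\,|\C:\M_3|=|\C:\M_1\cap\M_2|=|\C:\M_2|\,|\C:\M_3|.
\]
So all coatoms of $\Lambda_j$ have the same index $r_j>1$. By the same lemma, an element of $[\Phi(\C),\C]$ whose coordinates have coranks $m_1,\dots,m_s$ has index $\prod_jr_j^{m_j}$.

Choose simple objects $X_1,\dots,X_t$ independently at random, giving $X$ the probability $\FPdim(X)^2/\FPdim\C$. Let $P_t(\K)$ be the probability that they generate $\C$ together with the subcategory $\K$. They all lie in $\D$ with probability $|\C:\D|^{-t}$, so
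\[
P_t(\K)=\sum_{\D\supseteq\K}\mu(\D,\C)\,|\C:\D|^{-t};
\]
compare \cite[Theorem 3.1]{Ge}. Suppose $\K\supseteq\Phi(\C)$ has coordinates of coranks $m_1,\dots,m_s$. Since $\mu$ is multiplicative on direct products, (G3) gives
\begin{equation}\label{euler}
P_t(\K)=\prod_{j=1}^s\ \prod_{i=0}^{m_j-1}\bigl(1-q_j^{\,i}\,r_j^{-t}\bigr).
\end{equation}
This is analogous to Gasch\"utz's product formula for the Eulerian function of a solvable group. Note that $P_t(\Phi(\C))=P_t(\Vect)$ is the probability that $X_1,\dots,X_t$ generate $\C$.

\begin{corollary}\label{obstruction}
Suppose $d(\C)>t\ge1$. Then there are a subcategory $\K$ and integers $q\ge2$, $e\ge1$ such that $[\K,\C]$ is a projective geometry of order $q$ and rank $te+1$, all of whose coatoms have index $q^e$.
\end{corollary}

\begin{proof}
Since $P_t(\Phi(\C))=0$, we have $r_j^t=q_j^i$ for some $j$ and some $i<n_j$. Here $i\geq1$, because $r_j>1$. Take $\K\in\Lambda_j$ of corank $i+1$. Then $P_t(\K)=0$, and hence $P_1(\K)=0$. By \eqref{euler}, $r_j=q_j^e$ for an integer $e\ge1$. Therefore $i=te$.
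\end{proof}

The next result is not needed for Theorem \ref{thmA}. It gives a second proof of Corollary \ref{corB} in the non-degenerate case. For centers of group-theoretical categories, a weighted count of the faithful simple objects is given in \cite[Corollary 6.23]{Ge}.

\begin{proposition}\label{count}
Let $\C$ be a non-degenerate braided fusion category. Let $u_t$ be the probability that $t$ independent uniformly random elements generate $U(\C)$. Then
\[
P_t(\Vect)=u_t\prod_{\cS}\bigl(1-\FPdim(\cS)^{-t}\bigr),
\]
where $\cS$ runs over those minimal nontrivial subcategories of $\C$ that are not pointed.
\end{proposition}

\begin{proof}
Taking centralizers is an anti-automorphism $\D\mapsto\D'$ of the lattice of subcategories, $\FPdim\D'=|\C:\D|$, and $(\C_\ad)'$ is the maximal pointed subcategory \cite[\S3]{DGNO}. So the maximal proper subcategories $\M$ correspond to the minimal nontrivial subcategories $\cS=\M'$, and $\cS$ is pointed if and only if $\M\supseteq\C_\ad$.

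Suppose $\M$ is a coatom of a factor $\Lambda_j$ with $n_j\ge2$. Then $\cS\subseteq\cS_1\vee\cS_2$, where $\cS,\cS_1,\cS_2$ are distinct minimal nontrivial subcategories. A tensor product of two simple objects from subcategories with trivial intersection is simple. Hence every simple $Z\in\cS$ has the form $X\otimes Y$ with $X\in\cS_1$ and $Y\in\cS_2$ simple. Moreover $Z\otimes Y^*$ is simple and contains $X$, so $\FPdim Y=1$. Likewise $\FPdim X=1$. Thus $\cS$ is pointed.

Therefore each non-pointed $\cS$ comes from a factor of rank one, and contributes $1-\FPdim(\cS)^{-t}$ to \eqref{euler}. The coatoms of the remaining factors are exactly those containing $\C_\ad$. By \eqref{euler}, these factors contribute the probability that no such coatom contains all the $X_i$. This is the probability that the degrees of the $X_i$ generate $U(\C)$. It equals $u_t$, because all components $\C_g$ have the same dimension.
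\end{proof}

\section{A criterion for a permutation group to be affine}\label{s-perm}

A \emph{congruence} on a $G$-set is a $G$-invariant equivalence relation. Congruences are ordered by inclusion. For binary relations $R,S$, we let $R\circ S$ be the set of pairs $(x,z)$ such that $(x,y)\in R$ and $(y,z)\in S$ for some $y$.

\begin{proposition}\label{affine}
Let $G$ be a finite group and $\widetilde\Omega\to\Omega$ a map of transitive $G$-sets, with $G$ faithful on $\Omega$. Assume:
\begin{enumerate}
\item[(i)] any two $G$-invariant binary relations on $\widetilde\Omega$ commute;
\item[(ii)] the congruences on $\Omega$ form a projective geometry of order $q$ and rank $n$, and there is an integer $e$ with $1\le e<n$ such that $|\Omega/\varphi|=q^e$ for every coatom $\varphi$.
\end{enumerate}
Then $\widetilde\Omega\to\Omega$ is bijective, and $G=V\rtimes H$ acts on $\Omega=V$ by affine maps. Here $V=W^n$ for a faithful simple $\FF_pH$-module $W$ of dimension $e$ over $\End_H(W)$, for some prime $p$.
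\end{proposition}

The proof adapts classical arguments about nets, dilatations of affine planes, and commuting transitive groups.

\begin{proof}
Put $r=q^e$. Pulling relations back along the surjection $\widetilde\Omega\to\Omega$ is injective and preserves composition. So invariant relations on $\Omega$ also commute. In particular $\alpha\vee\beta=\alpha\circ\beta$ for congruences $\alpha,\beta$. It follows that
\begin{equation}\label{crt}
\Omega/(\alpha\wedge\beta)=\Omega/\alpha\times\Omega/\beta\quad\text{as $G$-sets, whenever }\alpha\vee\beta=\hat1 .
\end{equation}
Thus, if $\crk\alpha=m$, then $\Omega/\alpha$ is a product of $m$ sets $\Omega/\varphi$, with $\varphi\ge\alpha$ a coatom.

\medskip\noindent
\emph{Step 1. If a subgroup $P\le G$ fixes a point of $\Omega/\alpha$, then the $P$-sets $\Omega/\varphi$, for coatoms $\varphi\ge\alpha$, are all isomorphic.}

Given distinct coatoms $\varphi,\psi\ge\alpha$, choose a third coatom $\chi\ge\varphi\wedge\psi$. By \eqref{crt},
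\[
\Omega/\varphi\times\Omega/\chi=\Omega/(\varphi\wedge\psi)=\Omega/\psi\times\Omega/\chi .
\]
The fibre over a $P$-fixed point of $\Omega/\chi$ is isomorphic to both $\Omega/\varphi$ and $\Omega/\psi$.

\medskip\noindent
\emph{Step 2. If $\alpha,\beta$ are complementary congruences and $a,b\in\Omega/\alpha$, then the group $G_{a,b}$ of elements fixing both $a$ and $b$ is transitive on $\Omega/\beta$.}

Write $\Omega=\Omega/\alpha\times\Omega/\beta$ and let $u,u'\in\Omega/\beta$. Let $R$ be the $G$-orbit of the pair $((a,u),(b,u))$, so that $R\subseteq\beta$. The pair $((a,u),(b,u'))$ lies in $R\circ\alpha=\alpha\circ R$. The intermediate point for $\alpha\circ R$ can only be $(a,u')$. Hence $((a,u'),(b,u'))\in R$, so some element of $G_{a,b}$ maps $u$ to $u'$.

\medskip\noindent
\emph{Step 3. If $\crk\gamma=e$, there are $a,b\in\Omega/\gamma$ such that $G_{a,b}$ acts trivially on $\Omega/\gamma$.}

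Fix $a\in\Omega/\gamma$. For $z\in\Omega/\gamma$, let $\xi(z)$ be the least element of $[\gamma,\hat1]$ that identifies $a$ and $z$. For uniformly random $z$ and $\beta\geq\gamma$ we have $\Pr(\xi(z)\le\beta)=r^{-\crk\beta}$. Since $\pi_e(1/r)>0$, formula \eqref{sieve} gives a point $b$ with $\xi(b)=\hat1$. In particular $b\ne a$. Put $P=G_{a,b}$.

Suppose first that $e\ge2$. By Step 1, $P$ has the same number $f\geq1$ of fixed points on $\Omega/\varphi$ for every coatom $\varphi\ge\gamma$. We must show that $f=r$. Let $z$ be a uniformly random $P$-fixed point of $\Omega/\gamma$. For $\beta\ge\gamma$, the $P$-set $\Omega/\beta$ has $f^{\crk\beta}$ fixed points, and it is a direct factor of $\Omega/\gamma$ by (G2) and \eqref{crt}. Hence $\Pr(\xi(z)\le\beta)=f^{-\crk\beta}$. As $z=b$ occurs with positive probability, \eqref{sieve} shows that $\pi_m(1/f)>0$ for all $m\le e$. Dividing $\pi_e(1/f)$ by $\pi_{e-1}(1/f)$, we get
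\begin{equation}\label{fbig}
f>q^{e-1}.
\end{equation}

Now take $\alpha\ge\gamma$ of corank $2$. There are $q+1$ coatoms $\varphi\ge\alpha$. Consider the fibres of the maps $\Omega/\alpha\to\Omega/\varphi$ over $P$-fixed points. These are $(q+1)f$ subsets of $\Omega/\alpha$, each stable under $P$. Each has $r$ points, of which exactly $f$ are fixed. Two of them meet in at most one point, which is then fixed. Counting the points of $\Omega/\alpha$ that are not fixed gives
\[
(q+1)f(r-f)\le r^2-f^2 .
\]
If $f<r$, this says $qf\le r=q^e$, contrary to \eqref{fbig}. So $f=r$.

Suppose now that $e=1$, so that $r=q$. Since $n\geq2$, we can choose $\alpha<\gamma$ of corank $2$. Call the fibres of the $q+1$ maps $\Omega/\alpha\to\Omega/\varphi$ \emph{lines}, and call fibres of the same map \emph{parallel}. Non-parallel lines meet in exactly one point. The lines through a given point cover $1+(q+1)(q-1)=q^2$ points, so any two distinct points lie on a unique line. Every element of $G$ maps each line to a parallel line. The points of $\Omega/\gamma$, among them $a$ and $b$, are the lines of one parallel class.

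Assume that $g\in P$ moves a line $c$ of this class. Choose $z\in c$, and let $\ell$ be the line through $z$ and $gz$. It is not parallel to $c$. The line $g\ell$ is parallel to $\ell$ and contains $gz$, so $g\ell=\ell$. Hence $g$ fixes the two distinct points $x=\ell\cap a$ and $y=\ell\cap b$, and so it preserves every line through $x$ or $y$. Choose $w\in c\setminus\ell$. The lines $xw$ and $yw$ are distinct and $g$-stable, so $gw=w$. Then $gc=c$, a contradiction.

\medskip\noindent
\emph{Step 4. For every atom $\theta$, the kernel $N_\theta$ of the action on $\Omega/\theta$ is transitive on each $\theta$-class.}

Since $\crk\theta=n-1\ge e$, there is $\gamma\ge\theta$ of corank $e$. Lift the points $a,b$ of Step 3 to $a',b'\in\Omega/\theta$. The group $G_{a',b'}$ fixes a point of $\Omega/\theta$ and acts trivially on $\Omega/\varphi$ for any coatom $\varphi\ge\gamma$. By Step 1 it acts trivially on $\Omega/\varphi$ for every coatom $\varphi\ge\theta$. Thus $G_{a',b'}\le N_\theta$. Now apply Step 2 to $\theta$ and a complement of $\theta$.

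\medskip\noindent
\emph{Step 5. The action on $\Omega$ is affine.}

Let $V$ be the normal subgroup generated by all the $N_\theta$. Its orbits form a congruence containing every atom, so $V$ is transitive. For distinct atoms $\theta,\theta'$, faithfulness gives $N_\theta\cap N_{\theta'}=1$. So these normal subgroups commute elementwise.

Let $\varphi$ be a coatom. The group $N_\theta$ acts trivially on $\Omega/\varphi$ if $\theta\le\varphi$. Otherwise it acts transitively, by Step 4 and \eqref{crt}. By (G2), the image of $V$ in $\Sym(\Omega/\varphi)$ is therefore generated by a family of $q^{n-1}\ge r$ transitive groups, any two members of which commute. We claim that this image is abelian. This is clear if $r=2$. Otherwise the family has at least three members. Any two of them are transitive subgroups of the centralizer of a third. That centralizer is semiregular, so both are equal to it. Thus all members equal one group, which commutes with itself. This proves the claim.

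The coatoms have meet $\hat0$, so $V$ is abelian. Being transitive and faithful, it is regular. Hence $G=V\rtimes H$ acts affinely on $\Omega=V$, where the stabilizer $H$ of $0$ acts faithfully on $V$. Congruences correspond to $H$-submodules of $V$.

The submodule lattice is complemented, so $V$ is semisimple. The sum of two distinct simple submodules contains a third, so all simple submodules are isomorphic. Thus $V\cong W^n$, where $W$ is a faithful simple $\FF_pH$-module of order $r$. The module $W\oplus W$ has $|\End_H(W)|+1$ simple submodules. Hence $\End_H(W)=\FF_q$ and $\dim_{\FF_q}W=e$.

\medskip\noindent
\emph{Step 6. The map $\widetilde\Omega\to\Omega$ is bijective.}

Choose $x\in\widetilde\Omega$ over $0$. Then $G_x\le H$, and we must prove equality. Since $n\ge e$, there is $v\in V=W^n$ whose coordinates include an $\FF_q$-basis of $W$. Its stabilizer in $H$ is trivial. Let $\tau\in G$ be translation by $v$. For $g\in G$, let $R_g$ be the $G$-orbit of $(x,gx)$.

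Let $h\in H$. By (i), $(x,h\tau x)\in R_h\circ R_\tau=R_\tau\circ R_h$. So there is $y$ with $(x,y)\in R_\tau$ and $(y,h\tau x)\in R_h$. The first condition gives $y=h'\tau x$ for some $h'\in G_x$. The two points of any pair in $R_h$ have the same image in $\Omega$, so the second condition gives $h'(v)=h(v)$. Hence $h=h'\in G_x$.
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{s-cat}

\subsection{The lower bound}
Let $\C\simeq\B^H$ be generated by simple objects $X_1,\dots,X_t$. The forgetful functor $\B^H\to\B$ is dominant, so the images of the $X_i$ generate $\B$. The simple constituents of the image of $X_i$ form one $H$-orbit. Their degrees therefore form one $H$-orbit in $U(\B)$, and these $t$ orbits generate $U(\B)$. Thus $d(\C)\ge d_H(U(\B))$.

It remains to prove the second and third assertions of the theorem. Indeed, let $W$ be as in the second assertion, with $\End_H(W)=\FF_q$. The image of $\FF_pH$ in $\End_{\FF_q}(W)$ has at most $q^{e^2}=|W|^e$ elements. So $t$ elements of $W^{te+1}$ generate a submodule with at most $|W|^{te}$ elements. The grading gives an $H$-equivariant surjection $U(\B)\to W^{te+1}$, whence $d_H(U(\B))>t$. If $d(\C)>1$, taking $t=d(\C)-1$ proves \eqref{main}. If $d(\C)=1$, take $H=1$.

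From now on $\C$ has commutative Grothendieck ring and $d(\C)>t\ge1$. Fix $\K,q,e$ as in Corollary \ref{obstruction}, and put $n=te+1\ge2$.

\subsection{A Tannakian subcategory of the center}
Let $F\colon\Z(\C)\to\C$ be the forgetful functor and $I$ its right adjoint. Write $\sigma_{Z,X}\colon Z\otimes X\to X\otimes Z$ for the half-braiding of $Z\in\Z(\C)$. The object $L=I(\one)$ is a connected \'etale (that is, commutative and separable) algebra in $\Z(\C)$. The counit $\varepsilon\colon F(L)\to\one$ is an algebra homomorphism in $\C$.

We use \cite[Theorem 4.10]{DMNO}: there is an anti-isomorphism $\D\mapsto L_\D$ from the lattice of subcategories of $\C$ onto the lattice of \'etale subalgebras of $L$, and $\FPdim L_\D=|\C:\D|$. By construction, $L_\D$ is the image of $\one$ under the right adjoint of the forgetful functor from $\Z(\C)$ to the relative center $\Z_\D(\C)$. So the restriction of $\varepsilon$ to $L_\D$ is a morphism in $\Z_\D(\C)$:
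\begin{equation}\label{relative}
(\id_X\otimes\varepsilon)\,\sigma_{L_\D,X}=\varepsilon\otimes\id_X\qquad(X\in\D).
\end{equation}
Two objects \emph{centralize} each other if their double braiding is the identity.

\begin{lemma}\label{centralize}
\textup{(a)} If $\A\vee\D=\C$, then multiplication is an isomorphism $L_\A\otimes L_\D\to L_{\A\cap\D}$, and $L_\A$ centralizes $L_\D$.

\textup{(b)} $L_\D$ centralizes every $Z\in\Z(\C)$ with $F(Z)\in\D$.
\end{lemma}

\begin{proof}
(a) The braided tensor product $L_\A\otimes L_\D$ of two separable algebras is separable. Since $L$ is commutative, multiplication $m\colon L_\A\otimes L_\D\to L$ is an algebra homomorphism. Its image is separable, being a quotient of a separable algebra, and commutative, being a subalgebra of $L$. So the image is the least \'etale subalgebra containing $L_\A$ and $L_\D$, namely $L_{\A\cap\D}$. By Lemma \ref{index}, the source and the image of $m$ have the same Frobenius--Perron dimension. Hence $m$ is a monomorphism. Using commutativity of $L$ twice gives $m\,\sigma_{L_\D,L_\A}\sigma_{L_\A,L_\D}=m$, so the double braiding is the identity.

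(b) By adjunction and rigidity, $f\mapsto(\varepsilon\otimes\id_Z)f$ is a bijection
\[
\Hom_{\Z(\C)}(L_\D\otimes Z,\,L\otimes Z)\longrightarrow\Hom_\C(F(L_\D\otimes Z),F(Z)).
\]
Naturality of $\sigma_{Z,-}$ and \eqref{relative} give
\[
(\varepsilon\otimes\id_Z)\,\sigma_{Z,L_\D}\sigma_{L_\D,Z}=(\id_Z\otimes\varepsilon)\,\sigma_{L_\D,Z}=\varepsilon\otimes\id_Z .
\]
So the double braiding and the identity agree after composition with the inclusion $L_\D\otimes Z\subseteq L\otimes Z$. Hence they are equal.
\end{proof}

\begin{lemma}\label{tannakian}
The subcategory $\T\subseteq\Z(\C)$ generated by $L_\K$ is braided equivalent to $\Rep G$ for a finite group $G$. Under this equivalence $L_\K$ is the algebra $k^\Omega$ of functions on a faithful transitive $G$-set $\Omega$. The rule $L_\D=k^{\Omega/\alpha}$ defines an isomorphism $\D\mapsto\alpha$ from $[\K,\C]$ onto the congruence lattice of $\Omega$, and $|\Omega/\alpha|=|\C:\D|$.
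\end{lemma}

\begin{proof}
By Lemma \ref{centralize}(a), the algebras $L_\M$ attached to distinct coatoms $\M$ of $[\K,\C]$ centralize each other. Since $n\ge2$, for each coatom $\M$ there are two other coatoms $\M_1\ne\M_2$ with $\M_1\cap\M_2\subseteq\M$. Then
\[
L_\M\subseteq L_{\M_1\cap\M_2}\cong L_{\M_1}\otimes L_{\M_2},
\]
so $L_\M$ also centralizes itself. By Lemma \ref{centralize}(a), $L_\K$ is a tensor product of $n$ of the algebras $L_\M$. Therefore $\T$ is symmetric.

By Deligne's theorem \cite{De}, $\T$ is the category of representations of a finite group $G$ on super vector spaces in which a central element $z$, with $z^2=1$, acts as the parity operator. The superalgebra underlying $L_\K$ is separable and supercommutative. Its odd part generates a nilpotent ideal, and so is zero. Since $L_\K$ generates $\T$, it is a faithful representation, and hence $z=1$.

A connected \'etale algebra in $\Rep G$ is the algebra of functions on a transitive $G$-set $\Omega$. Its $G$-stable subalgebras are the algebras $k^{\Omega/\alpha}$, with $\alpha$ a congruence, and all of these are \'etale. The last assertion now follows from \cite[Theorem 4.10]{DMNO}.
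\end{proof}

Thus $\Omega$ satisfies hypothesis (ii) of Proposition \ref{affine}. We next construct $\widetilde\Omega$.

\subsection{De-equivariantization}
Let $O=k^G$ be the regular algebra of $\Rep G\subseteq\Z(\C)$, and let $\E$ be the category of right $O$-modules in $\C$. By \cite[Theorem 4.18(i) and Proposition 4.19]{DGNO}, $\E$ is a monoidal category with an action of $G$, and $X\mapsto X\otimes O$ is an equivalence
\[
\C\simeq\E^G
\]
of monoidal categories over $\Rep G$. In particular, a representation $E$ of $G$ goes to the equivariant object $E\otimes\one$. The cited results concern Karoubian monoidal categories and do not require $\Rep G\to\C$ to be fully faithful. Accordingly, the unit object of $\E$ need not be simple.

Since $O$ is separable, $\E$ is semisimple and every module is a summand of a free module. So $\E$ is rigid with finitely many simple objects; that is, it is a multi-fusion category. Write its unit as a sum of simple objects, $\one=\bigoplus_{x\in\widetilde\Omega}\one_x$. Then \cite[\S4.3]{EGNO}
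\[
\End_\E(\one)=k^{\widetilde\Omega},\qquad \E=\bigoplus_{x,y\in\widetilde\Omega}\E_{xy},\qquad\E_{xy}=\one_x\otimes\E\otimes\one_y .
\]
We have $\E_{xy}\otimes\E_{y'z}=0$ for $y\ne y'$. If $Y\in\E_{xy}$ and $Z\in\E_{yz}$ are nonzero, then $Y\otimes Z\in\E_{xz}$ is nonzero, since $\one_y$ is a summand of $Y^*\otimes Y$.

The group $G$ acts on $\widetilde\Omega$, and $g(\E_{xy})=\E_{gx,gy}$. This action is transitive, because $\End_\E(\one)^G=\End_\C(\one)=k$.

\begin{lemma}\label{supports}
\textup{(a)} There is a $G$-map $\widetilde\Omega\to\Omega$.

\textup{(b)} Every $\E_{xy}$ is nonzero.

\textup{(c)} Any two $G$-invariant binary relations on $\widetilde\Omega$ commute.
\end{lemma}

\begin{proof}
(a) The algebra homomorphism $\varepsilon\colon F(L_\K)\to\one$ becomes an algebra homomorphism $k^\Omega\otimes\one\to\one$ in $\E^G$. This is the same as a $G$-equivariant unital algebra homomorphism $k^\Omega\to\End_\E(\one)=k^{\widetilde\Omega}$. It is therefore induced by a $G$-map $\widetilde\Omega\to\Omega$.

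(b) The condition $\E_{xy}\ne0$ defines an equivalence relation on $\widetilde\Omega$. Let $\eta\in\End_\E(\one)=\Hom_\C(\one,F(O))$ be the characteristic function of one class. Then $\eta\otimes\id_Y=\id_Y\otimes\eta$ for all $Y\in\E$. For a free module $Y=X\otimes O$, whose left $O$-action is defined by the half-braiding, this gives
\[
\sigma_{O,X}(\eta\otimes\id_X)=\id_X\otimes\eta\quad\text{in }\C .
\]
So $\eta\colon\one\to O$ is a morphism in $\Z(\C)$. But $\Hom_{\Z(\C)}(\one,O)=\Hom_G(k,k^G)$ is one-dimensional. Hence $\eta$ is constant, and there is only one class.

(c) For $Y\in\E$ put $\supp Y=\{(x,y):\one_x\otimes Y\otimes\one_y\ne0\}$. By the remarks before the lemma,
\[
\supp(Y\otimes Z)=\supp Y\circ\supp Z .
\]
If $0\ne Y\in\E_{xy}$, then $\bigoplus_{g\in G}g(Y)$ is a $G$-equivariant object whose support is the orbit of $(x,y)$. By (b), every $G$-invariant relation is therefore the support of an object of $\E^G\simeq\C$. Since $Y\otimes Z\cong Z\otimes Y$ for all $Y,Z\in\C$, these relations commute.
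\end{proof}

\subsection{The graded category}
Proposition \ref{affine} now applies. It gives $\widetilde\Omega=\Omega=V=W^{te+1}$ and $G=V\rtimes H$, with $W$ as required in Theorem \ref{thmA}.

Put $\B=\E^V$. Since $V$ is transitive on $\widetilde\Omega$, the unit of $\B$ is simple, so $\B$ is a fusion category. The group $H$ acts on $\B$. Equivariantizing in two stages gives an equivalence
\[
\C\simeq\E^{V\rtimes H}\simeq\B^H
\]
of tensor categories over $\Rep H=\Rep(G/V)\subseteq\Rep G$.

For $v\in V$, let $\B_v$ consist of the objects of $\B$ whose support is contained in $\{(x,x+v):x\in V\}$. These sets are the $V$-orbits on $V\times V$, so $\B=\bigoplus_{v\in V}\B_v$. Composition of supports gives $\B_u\otimes\B_v\subseteq\B_{u+v}$. By Lemma \ref{supports}(b) there is a nonzero $Y\in\E_{0,v}$, and then $\bigoplus_{u\in V}u(Y)$ is a nonzero object of $\B_v$. Finally, $h(\B_v)=\B_{h(v)}$ for $h\in H$. So $\B$ has a faithful $H$-equivariant grading by $W^{te+1}$. This proves the second assertion of Theorem \ref{thmA}.

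\subsection{The braided case}
Suppose that $\C$ has a braiding $c$. Let $\M$ be a coatom of $[\K,\C]$. Then $L_\M$ is the algebra of functions on a quotient module of $V$ isomorphic to $W$. Since $H$ is faithful on $W$, the kernel of $G$ on $L_\M$ lies in $V$. A faithful representation of a finite group generates its representation category. So the subcategory of $\Z(\C)$ generated by $L_\M$ contains $\Rep(G/V)=\Rep H$.

Let $E\in\Rep H$ and $X\in\M$. The object $X$ has two lifts to $\Z(\C)$, with half-braidings $c_{X,-}$ and $c_{-,X}^{-1}$. By Lemma \ref{centralize}(b), both lifts centralize $L_\M$, and hence $E$. This means that
\[
\sigma_{E,X}=c_{X,F(E)}^{-1}=c_{F(E),X}.
\]
These identities are preserved under tensor products, direct sums and summands in $X$. Two distinct coatoms generate $\C$, so they hold for all $X\in\C$.

Thus $F(E)$ lies in the M\"uger center of $\C$, and its half-braiding is given by $c$. Since $\C\simeq\B^H$ over $\Rep H$ and $\B$ is a fusion category, $F$ is fully faithful on $\Rep H$. So $F$ identifies $\Rep H$ with a Tannakian subcategory of the M\"uger center, and $\B$ is the corresponding de-equivariantization. This completes the proof of Theorem \ref{thmA}. \qed

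\begin{proof}[Proof of Corollary \ref{corB}]
Put $t=d(U(\C))$, so that $d(\C)\ge t$. If $d(\C)>t$, Theorem \ref{thmA} gives $\C\simeq\B^H$ with $d_H(U(\B))>t$. Here $\Rep H$ is a subcategory of $\C$, and in case (i) it is a Tannakian subcategory of the M\"uger center. In both cases $H=1$. Hence $\B\simeq\C$ and $d(U(\C))>t$, a contradiction.
\end{proof}

\section{Commutativity cannot be dropped from Theorem \ref{thmA}}\label{s-ex}

Let $G=\FF_5^2\rtimes\FF_5^\times$, with $\FF_5^\times$ acting by scalars. Put $K=\{\pm1\}\le\FF_5^\times$ and $G_0=\FF_5^2\rtimes K$. Let $\C$ be the fusion category of $kK$-bimodules in $\Vect_G$. Its simple objects correspond to pairs consisting of a double coset $KgK$, which is the support, and an irreducible representation of $K\cap gKg^{-1}$. Supports multiply under tensor product. We show that $d(\C)>1$, while the right side of \eqref{main} equals $1$.

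A simple object supported on $KgK$, with $g=(v,h)$, generates only objects supported on the proper subgroup $\FF_5v\rtimes\FF_5^\times$. So $d(\C)>1$.

The category $\C$ is faithfully graded by $G/G_0\cong\mathbb Z/2$. The simple objects of the neutral component are $\one$, the nontrivial character $\chi$ of $K$, and one object $X_v$ on each double coset $KvK$ with $0\ne v\in\FF_5^2$. The product $X_v\otimes X_v^*$ contains $\chi$, because $\chi\otimes X_v\cong X_v$. It contains $X_{2v}$, because its support contains $2v$. So the neutral component is $\C_\ad$, and $U(\C)\cong\mathbb Z/2$.

It remains to show that $\C\simeq\B^H$ forces $H=1$. Such an equivalence gives a subcategory $\cS\simeq\Rep H$ of $\Z(\C)\simeq\Z(\Vect_G)$ on which the forgetful functor to $\C$ is fully faithful. Suppose that $\cS$ has a simple object $X\ne\one$. If $\dim X=1$, then $X\in\Rep G$, because $G$ has trivial center. If $\dim X>1$, the part of $X\otimes X^*$ supported at the identity is a representation of $G$ of dimension at least $\dim X$ that contains $\one$ exactly once. In both cases $\cS\cap\Rep G=\Rep(G/N)$ for a proper normal subgroup $N$.

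Every element outside $G_0$ normally generates $G$, so $N\le G_0$. Hence $\cS$ contains the nontrivial character of $G/G_0$. On $\Rep G$, the forgetful functor to $\C$ is restriction to $K$, which sends this character to $\one$. This contradicts full faithfulness, so $H=1$.

\end{document}
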